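\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\IP}{\mathbf{P}}
\newcommand{\IF}{\mathbf{F}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
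\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Torsion Fields without a Supersingular Place]
{Small Height in Torsion Fields\\ without a Supersingular Place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over the function field of a curve $C$
over $\overline{\IF}_p$. The analog of a conjecture attributed to David
predicts that the field generated by the prime-to-$p$ torsion of $A$
has no non-constant elements of small height. Equivalently, the
geometric gonality of the associated covers of $C$ should grow linearly
in their degree. We prove this when $A$ comes from a family over a larger
variety in which $C$ has ample normal bundle and meets a semistable
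boundary transversally, if at all. The family must have a supersingular
fiber, but this fiber need not lie above $C$. The result covers all
smooth complete curves with ample normal bundle in a Siegel modular
variety. If $C$ avoids the boundary we also obtain a gap for the
N\'eron-Tate height.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $k$ an algebraic closure of $\IF_p$. Let $C$ be
a smooth projective curve over $k$ with function field $K$. An element
$f$ of a finite extension $K'$ of $K$ defines a morphism from a curve to
the projective line, and its height is $(\deg f)/[K':K]$. The height
vanishes on $k$ and nowhere else.

In the terminology of Bombieri and Zannier \cite{BZ}, an algebraic
extension of $K$ has the Bogomolov property if the heights of its
non-constant elements stay away from zero. The least degree of a
non-constant element of $K'$ is the gonality $\gon(K')$. So the property
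means that $\gon(K')\ge \epsilon[K':K]$ for some $\epsilon>0$ and all
finite subextensions $K'$. This is the fastest possible growth, as
$\gon(K')\le[K':K]\gon(K)$. The field generated by the roots of a
non-constant function shows that the property can fail.

In this paper we study the field generated by the torsion points of an
abelian variety. Over a number field, a conjecture attributed to David
says that this field always has the Bogomolov property, see
\cite{Terracini}. We consider the analog over $K$. Torsion points of
$p$-power order must be left out, because in general they generate
inseparable extensions of unbounded degree.

Our setting is as follows. Let $X$ be a normal projective variety over
$k$, let $U\subset X$ be a smooth dense open subset, and let $\cA$ be a
polarized abelian scheme over $U$. We suppose that $C$ lies in the smooth
locus of $X$ and meets $U$, and we impose three conditions.
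\begin{enumerate}
\item[(H1)] The fiber of $\cA$ above some point of $U(k)$ is
supersingular.
\item[(H2)] The normal bundle of $C$ in $X$ is ample.
\item[(H3)] Near each point of $C\ssm U$ the set $X\ssm U$ is a smooth
divisor transversal to $C$, and $\cA$ has semistable reduction along it.
\end{enumerate}
The last condition is empty if $C\subset U$. We stress that the point in
(H1) is not required to lie on $C$. Let $A$ be the abelian variety over
$K$ obtained by restricting $\cA$, and set
\begin{equation*}
  \cK=K(A[N];\ p\nmid N).
\end{equation*}

\begin{theorem}
\label{thm:weil}
If (H1), (H2), and (H3) hold, then $\cK$ has the Bogomolov property.
\end{theorem}

Our second result concerns the N\'eron-Tate height $\hat h_C$ attached
to a symmetric ample line bundle on $A$. For elliptic curves over number
fields the corresponding question goes back to Baker \cite{Baker}.

\begin{theorem}
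\label{thm:nt}
If (H1) and (H2) hold and $C\subset U$, then there is $\epsilon>0$ such
that $\hat h_C(P)\ge\epsilon$ for all $P\in A(\cK)$ of infinite order.
\end{theorem}

The main example is a connected component $U$ of the moduli space of
principally polarized abelian varieties of dimension $g\ge2$ with a
level structure of order at least $3$ and prime to $p$. Here (H1) is
automatic. So both theorems hold for \emph{every} smooth complete curve
in $U$ with ample normal bundle. The boundary of the minimal
compactification has codimension $g$ by \cite{FC}, and the supersingular
locus has dimension $\lfloor g^2/4\rfloor$ by \cite{LiOort}. Both have
codimension at least $2$. Hence a general complete intersection curve
lies in $U$, satisfies (H2), and gives an abelian variety $A$ with no
supersingular place at all.

There are also examples over $k(t)$. Say $d\ge4$ and $-1$ is a power of
$p$ modulo $d$. Then the Fermat curve of degree $d$ is supersingular
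\cite{SK}. Taking for $X$ the space of plane curves of degree $d$, we
find that Theorem \ref{thm:weil} applies to the Jacobian of every pencil
that is transversal to the discriminant.

Let us compare these statements with earlier work. Over number fields,
Amoroso and Dvornicich \cite{AD} used a Frobenius congruence to bound the
height in abelian extensions of $\IQ$. Habegger \cite{Habegger} proved
the analogs of both our theorems for elliptic curves over $\IQ$. He
observed that at a supersingular prime the square of Frobenius is central
in the Galois group of the torsion of order coprime to that prime.
Amoroso, David, and Zannier \cite{ADZ} gave a general criterion of this
kind. The results on adelic representations of modular forms due to
Amoroso and Terracini \cite{AT}, Piras \cite{Piras}, and Conti, Piras,
and Terracini \cite{CPT} also require a prime where a power of Frobenius
becomes central. A different mechanism is used for fields of bounded root
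discriminant, see Jha and Thangadurai \cite{JT}. But it does not reach
torsion fields, and the example of roots above shows that bounded root
discriminant is not enough over $K$.

Over $\IC$, linear lower bounds for the gonality of modular curves were
proved by Zograf \cite{Zograf} and Abramovich \cite{Abramovich}.
Ellenberg, Hall, and Kowalski \cite{EHK} obtained gonality bounds in
much more general towers. These proofs use the first eigenvalue of the
Laplacian. They give no information in characteristic $p$, where the
gonality may be smaller. There Poonen \cite{Poonen} counted supersingular
points, as Ogg \cite{Ogg} had done, to bound the gonality of modular
curves over finite fields. He deduced that their geometric gonality tends
to infinity. Cadoret and Tamagawa \cite{CT} studied the growth of the
gonality for covers attached to general families. We know of no earlier
linear bound in characteristic $p$, and of no analog of Theorem
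\ref{thm:nt}, for a non-isotrivial abelian variety without a
supersingular place.

The main new ingredient is a theorem of Lefschetz type for the Bogomolov
property, which has nothing to do with abelian varieties. Here is its
simplest form. The height on an algebraic closure of $k(X)$ is recalled
in Section \ref{sec:heights}.

\begin{theorem}
\label{thm:lefschetz}
Let $X$ be a smooth projective variety over $k$ and $C\subset X$ a smooth
curve with ample normal bundle. Consider a tower of connected Galois
\'etale covers of $X$. If the union of their function fields has the
Bogomolov property, then so does the union of the function fields in the
induced tower of connected covers of $C$.
\end{theorem}

This theorem is related to the extension of morphisms from a divisor to
the ambient variety, studied in characteristic zero by Serrano
\cite{Serrano} and Paoletti \cite{Paoletti}. Our proof works in any
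codimension, and it depends on the characteristic being positive.

We now sketch the proof of Theorem \ref{thm:weil}. Let $\cF$ be the
extension of $k(X)$ generated by the prime-to-$p$ torsion of $\cA$. On
$X$ the supersingular point is available. So Habegger's central Frobenius
element gives the Bogomolov property for $\cF$.

The difficulty is to pass from $X$ to $C$. Suppose $f$ is a non-constant
function of tiny height on a cover $\tC$ of $C$ in our tower. This curve
lies in a cover $\tX$ of $X$. There is no reason for $f$ to extend even
to the first order neighborhood of $\tC$. But $f^{p^j}$ extends
canonically modulo the $p^j$-th power of the ideal of $\tC$, and its
height is at most $1$ for a long range of $j$. As in Hartshorne's work on
formal functions \cite{Hartshorne68}, the ample normal bundle bounds the
number of sections on these neighborhoods independently of their order.
Linear algebra then provides an algebraic function $Q_j$ on $\tX$, of
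bounded degree and bounded height, that agrees with $f^{p^j}$ to an order
proportional to $p^j$. A Liouville inequality forces $Q_{j+1}=Q_j^p$ as
soon as $j$ exceeds a constant $j_0$. Thus a high power of $Q_{j_0}$ has
bounded height. So $Q_{j_0}$ has tiny height, and this contradicts the
bound on $X$. Every estimate must be uniform in the cover. Theorem
\ref{thm:nt} is proved at the same time, with multiplication by $p$ in
place of the $p$-th power.

Theorem \ref{thm:weil} can be restated as an open image theorem with a
linear bound.

\begin{corollary}
\label{cor:index}
If (H1), (H2), and (H3) hold, there is $c>0$ with the following property.
For every finite extension $K'/K$, the image of the absolute Galois group
of $K'$ has index at most $c\gon(K')$ in $\Gal(\cK/K)$.
\end{corollary}

Our results do not settle the analog of David's Conjecture for all
abelian varieties over $K$. The count of sections breaks down without
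(H2). For instance, we cannot treat the Jacobian of $y^2=b(x)(x-t)$ for
every separable polynomial $b\in k[x]$. We prove nothing over number
fields. It would also be interesting to allow bad reduction in Theorem
\ref{thm:nt}.

The paper is arranged as follows. Section \ref{sec:prelim} sets up
heights and proves the Liouville inequality. In Section
\ref{sec:ambient} we bound heights from below over $X$. Section
\ref{sec:neighborhoods} contains the two dimension counts, which we
combine in Section \ref{sec:approx} to construct the approximations.
The descent and the proofs of the results above are in Section
\ref{sec:descent}.

\section{Preliminaries on Heights and Valuations}
\label{sec:prelim}

Varieties and curves are irreducible. We fix a normal projective variety
$X$ over $k$ of dimension $n\ge1$ together with a projective embedding.
We write $F=k(X)$ and fix an algebraic closure $\Fbar$.

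\subsection{Heights}
\label{sec:heights}

Let $F'/F$ be finite and let $X'$ be the normalization of $X$ in $F'$.
The degree of a Weil divisor on $X'$ is defined as the projective degree
of its push-forward to $X$. Principal divisors have degree zero. The
height of $P=(x_0:\cdots:x_M)\in\IP^M(F')$ is
\begin{equation*}
  h(P)=-\frac{1}{[F':F]}\sum_Z \min_i\{\ord_Z(x_i)\}\deg Z,
\end{equation*}
where $Z$ runs over the prime divisors of $X'$. It depends neither on
$F'$ nor on the coordinates, and conjugates over $F$ have the same
height, cf.\ Chapter 1 of \cite{BG}. We set $h(x)=h(1:x)$ for
$x\in\Fbar$. The height of a non-zero polynomial is the height of its
vector of coefficients.

The following facts are immediate from the definition and Gauss's Lemma.
\begin{enumerate}
\item[(a)] The number $[F':F]h(P)$ is a non-negative integer. It vanishes
if and only if $P\in\IP^M(k)$.
\item[(b)] Both $h(x+y)$ and $h(xy)$ are at most $h(x)+h(y)$. Moreover,
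$\max_i h(x_i)\le h(1:x_1:\cdots:x_M)\le\sum_ih(x_i)$.
\item[(c)] The height of a product of polynomials is the sum of the
heights of the factors. So the height of a polynomial in one variable is
the sum of the heights of its roots.
\item[(d)] If the coordinates of $P$ are global sections of
$\cO_{X'}(E)$ for a Weil divisor $E$, then $h(P)\le(\deg E)/[F':F]$.
\end{enumerate}
We write $h_C$ for the height obtained on replacing $X$ by a curve $C$.
It is the height from the introduction.

\subsection{A Liouville Inequality}

Let $x$ be a point of the smooth locus of $X$, not necessarily closed,
other than the generic point. The order of vanishing at $x$ is a
discrete valuation $v_x$ on $F$. It belongs to a prime divisor on a
blow-up of $X$. So if $F'/F$ is finite, then $F'\otimes_FF_{v_x}$ is the
product of the completions $F'_w$ at the valuations $w$ above $v_x$. We
normalize $w$ to restrict to $v_x$ and set $d_w=[F'_w:F_{v_x}]$.

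For $P,Q\in\IP^M(F')$ we choose coordinates $x_i$ and $y_i$ with
$\min_iw(x_i)=\min_iw(y_i)=0$ and define
\begin{equation*}
  \delta_w(P,Q)=\min_{i,j}w(x_iy_j-x_jy_i).
\end{equation*}
If $r>0$, then $\delta_w(P,Q)\ge r$ if and only if $P$ and $Q$ agree
modulo the ideal of elements of valuation at least $r$. If this number
is positive, then $d_w\delta_w(P,Q)\ge1$.

If $x=u$ is a closed point, the residue field of $v_u$ is
$\kappa=k(\IP^{n-1})$. For $n\ge2$ we let $h_u$ denote the height on
$\IP^M(\overline\kappa)$ coming from $\IP^{n-1}$.

\begin{lemma}
\label{lem:liouville}
Let $F'/F$ be finite and $P,Q\in\IP^M(F')$.
\begin{enumerate}
\item[(i)] If $P\ne Q$, then
$\sum_{w|v_x}d_w\delta_w(P,Q)\le[F':F](h(P)+h(Q))$.
\item[(ii)] Say $x=u$ is closed and $n\ge2$. If $P_w$ denotes the
reduction of $P$ at $w$, then $\sum_{w|v_u}d_wh_u(P_w)\le[F':F]h(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
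For a non-zero vector $z=(z_0,\dots,z_l)$ with entries in $F'$ we
consider the norm form
\begin{equation*}
  G=\mathrm{N}_{F'/F}(z_0T_0+\cdots+z_lT_l)\in F[T_0,\dots,T_l].
\end{equation*}
By (c) its height is $\Delta=[F':F]h(z)$. Let $E$ be the least Weil
divisor on $X$ such that $E+\mathrm{div}(b)\ge0$ for all non-zero
coefficients $b$ of $G$. These effective divisors have degree $\Delta$,
so their multiplicities at $x$ are at most $\Delta$. Let $G'$ be the
product of $G$ and a local equation of $E$ at $x$. Then the non-zero
coefficients of $G'$ lie in $\cO_{X,x}$ and have valuation between $0$
and $\Delta$.

Over an algebraic closure of $F_{v_x}$ the form $G$ splits into linear
factors, $d_w$ of which belong to $w$. By Gauss's Lemma the least
valuation of a coefficient of $G$ is $\sum_wd_w\min_iw(z_i)$. If
$z_0\ne0$, the coefficient of $T_0^{[F':F]}$ has valuation
$\sum_wd_ww(z_0)$. Therefore
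\begin{equation*}
  \sum_wd_w\bigl(w(z_0)-\min_iw(z_i)\bigr)\le\Delta.
\end{equation*}
For (i) we take $z_0$ to be a non-zero difference $x_iy_j-x_jy_i$ and
let the remaining entries be all products $x_ay_b$. Then
$h(z)=h(P)+h(Q)$ and $\delta_w(P,Q)\le w(z_0)-\min_iw(z_i)$.

For (ii) we take for $z$ the coordinates of $P$. Let $m\le\Delta$ be the
least valuation of a coefficient of $G'$. We replace each coefficient by
its class in $\mathfrak m_u^m/\mathfrak m_u^{m+1}$, which is a form of
degree $m$ on $\IP^{n-1}$. By (d) the resulting polynomial has height at
most $m$. Up to a scalar it is a product of linear forms, with $d_w$
factors whose coefficient vectors are conjugate to $P_w$ for each $w$.
We conclude using (c).
\end{proof}

\subsection{Canonical Heights}
\label{sec:canonical}

We treat both heights from the introduction at once. Let $W\subset X$ be
a smooth dense open subset. A \emph{system} over $W$ is a closed subscheme
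$\cV\subset\IP^M_W$, together with a $W$-endomorphism $\Phi$ and a number
$\lambda$, of one of two kinds.
\begin{enumerate}
\item[(S1)] We have $\cV=\IP^1_W$, $\Phi(x_0:x_1)=(x_0^p:x_1^p)$, and
$\lambda=p$.
\item[(S2)] The scheme $\cV$ is an abelian scheme, $\cO(1)$ is symmetric
on each fiber, $\Phi=[p]$, and $\lambda=p^2$.
\end{enumerate}
Every polarized abelian scheme over $W$ has an embedding as in (S2),
since $W$ is quasi-projective. In both cases $\cV$ is smooth over $W$ and
$\Phi^*\cO(1)\cong\cO(\lambda)$ on each fiber. So Tate's limit
$\hat h(P)=\lim_j\lambda^{-j}h(\Phi^jP)$ exists on $\cV(\Fbar)$, and
\begin{equation}
\label{eq:tate}
  \hat h(\Phi P)=\lambda\hat h(P)\quad\text{and}\quad
  |\hat h(P)-h(P)|\le c_0
\end{equation}
for a constant $c_0$. If $C\subset W$ is a smooth projective curve, we
define $\hat h_C$ likewise and choose $c_0$ to work for both heights.

In case (S1) we have $\hat h=h$, and in case (S2) $\hat h$ is a
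N\'eron-Tate height. In both cases $\hat h(P)=0$ if and only if $P$ has a
finite orbit under $\Phi$. For (S1) this follows from (a), as
$k=\overline\IF_p$. For (S2), a point of height zero has a multiple that
comes from a $k$-point of the trace by the Lang-N\'eron Theorem, see
Section 9 of \cite{Conrad}. All $k$-points of an abelian variety over $k$
are torsion.

\begin{lemma}
\label{lem:contract}
Let $T$ be a $W$-scheme and $\mathcal J\subset\cO_T$ a quasi-coherent
ideal. If two points $P,Q\in\cV(T)$ agree modulo $\mathcal J$, then
$\Phi P$ and $\Phi Q$ agree modulo $\mathcal J^p$.
\end{lemma}
\begin{proof}
In both cases $\Phi$ factors through the relative Frobenius morphism
$\cV\to\cV^{(p)}\subset\IP^M_W$, which raises the coordinates to the
$p$-th power. Locally on $T$ the hypothesis says
$x_iy_j-x_jy_i\in\mathcal J$ for all $i$ and $j$. Hence
$x_i^py_j^p-x_j^py_i^p=(x_iy_j-x_jy_i)^p\in\mathcal J^p$.
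\end{proof}

\section{A Lower Bound on the Ambient Variety}
\label{sec:ambient}

In this section $U$ and $\cA$ are as in the introduction and we assume
(H1). The curve plays no role. Let $A_F$ be the generic fiber of $\cA$
and
\begin{equation}
\label{eq:ambientfield}
  \cF=F(A_F[N];\ p\nmid N).
\end{equation}
Let $\cV$ be either $\IP^1_U$ or $\cA$, regarded as a system.

We fix $u\in U(k)$ such that $\cA_u$ is supersingular. We choose a finite
field $\IF_q$ over which $X$, $U$, $\cA$, $u$, and the projective
embeddings are defined, and write $F_0$ for the function field of $X$
over $\IF_q$. Some power of the Frobenius endomorphism of a supersingular
abelian variety is a power of $[p]$. So after enlarging $\IF_q$ we may
assume that the $q$-Frobenius of $\cA_u$ is a power of $[p]$. For both
choices of $\cV$ there is then an integer $r\ge1$ such that
\begin{equation}
\label{eq:frobisphi}
  \text{raising coordinates to the $q$-th power acts on $\cV_u(k)$ as
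  $\Phi^r$.}
\end{equation}

The next lemma is Habegger's observation \cite{Habegger} in our setting.

\begin{lemma}
\label{lem:central}
There is $\sigma\in\Gal(\cF/F_0)$ that acts on $k$ as the $q$-th power
and fixes every valuation of $\cF$ above $v_u$.
\end{lemma}
\begin{proof}
The normalization of $U$ in $F(A_F[N])$ is \'etale over $U$. So the
valuations above $v_u$ are the orders of vanishing at the points above
$u$. A compatible system $\widetilde u$ of such points has a Frobenius
element $\sigma_{\widetilde u}\in\Gal(\cF/F_0)$. It fixes the
corresponding valuation and acts on $k$ as the $q$-th power. Reduction at
$\widetilde u$ is injective on $A_F[N]$, so $\sigma_{\widetilde u}$ acts
on this group as the power of $[p]$ that equals the $q$-Frobenius of
$\cA_u$. But $\cF$ is generated over $F_0$ by $k$ and the torsion points.
Hence $\sigma_{\widetilde u}$ does not depend on $\widetilde u$.
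\end{proof}

We need the resulting height gap for points of bounded degree over
$\cF$. As in \cite{ADZ}, we strengthen a weak congruence by taking
$p$-th powers.

\begin{proposition}
\label{prop:ambient}
For each $d\ge1$ there is $\epsilon>0$ such that $\hat h(Q)\ge\epsilon$
for all $Q\in\cV(\Fbar)$ with $[\cF(Q):\cF]\le d$ and $\hat h(Q)>0$.
\end{proposition}
\begin{proof}
We may assume $\hat h(Q)\le1/(2d^2)$. We choose $\tF=F(A_F[N])$ with
$p\nmid N$ and $[\tF(Q):\tF]\le d$, and set $D=[\tF:F]$. There are $D$
valuations $w_1,\dots,w_D$ of $\tF$ above $v_u$, each with residue field
$\kappa$. We extend each of them to $\Fbar$ and let
$Q_i\in\cV_u(\overline\kappa)$ be the reduction of $Q$ at $w_i$.

We claim that $Q_i\in\cV_u(k)$ for at least $D/2$ indices. This is clear
if $n=1$. Say $n\ge2$ and let $b$ be the number of the remaining indices.
For these, (a) gives $h_u(Q_i)\ge1/d$. The variety $\cV_u$ and the
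isomorphism $\Phi^*\cO(1)\cong\cO(\lambda)$ on it are defined over $k$,
so $h_u(\Phi^jQ_i)=\lambda^jh_u(Q_i)$. Lemma \ref{lem:liouville}(ii),
applied to $\Phi^jQ$ and the field $\tF(Q)$, yields
\begin{equation*}
  b\lambda^j/d\le dD(\lambda^j\hat h(Q)+c_0).
\end{equation*}
Letting $j\to\infty$ gives $b\le d^2D\hat h(Q)\le D/2$, as claimed.

We extend the element $\sigma$ from Lemma \ref{lem:central} to an
automorphism of $\Fbar$. It preserves $\tF$ and $\cV(\Fbar)$ and commutes
with $\Phi$. It permutes the prime divisors of $X$ without changing their
degrees, so it preserves $h$ and $\hat h$.

Suppose $Q_i\in\cV_u(k)$. By (\ref{eq:frobisphi}) the reduction of
$\sigma Q$ at $w_i\circ\sigma^{-1}$ is $\Phi^rQ_i$. This valuation agrees
with $w_i$ on $\tF$, so it equals $w_i\circ\tau_i$ for some
$\tau_i\in\Aut(\Fbar/\tF)$. Thus $\tau_i\sigma Q$ and $\Phi^rQ$ have the
same reduction at $w_i$. The point $\sigma Q$ has at most $d$ conjugates
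over $\tF$. So one of them, say $Q'$, satisfies
$\delta_{w_i}(Q',\Phi^rQ)>0$ for at least $D/(2d)$ indices $i$.

The field $F'=\tF(Q,Q')$ has degree at most $d^2D$ over $F$. The indices
just found give distinct valuations $w$ of $F'$, and Lemma
\ref{lem:contract} shows that
\begin{equation*}
  d_w\delta_w(\Phi^jQ',\Phi^{j+r}Q)\ge p^j
\end{equation*}
for each of them and all $j\ge0$. The two points in this inequality are
distinct because their canonical heights are $\lambda^j\hat h(Q)$ and
$\lambda^{j+r}\hat h(Q)$. By Lemma \ref{lem:liouville}(i) and
(\ref{eq:tate}) we get
\begin{equation*}
  \frac{p^jD}{2d}\le
  d^2D\bigl(2c_0+\lambda^j(1+\lambda^r)\hat h(Q)\bigr).
\end{equation*}
We fix $j$ with $p^j\ge2d^3(2c_0+1)$ and obtain
$\hat h(Q)\ge\lambda^{-j}(1+\lambda^r)^{-1}$.
\end{proof}

\section{Infinitesimal Neighborhoods of the Curve}
\label{sec:neighborhoods}

In this section and the next we assume $n\ge2$. Let $C$ be a smooth
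projective curve in the smooth locus of $X$ whose normal bundle $\cN$ is
ample.

We call a Galois extension $\cF/F$ \emph{admissible} if there are a
smooth open neighborhood $W$ of $C$, a smooth and possibly empty divisor
$B\subset W$ transversal to $C$, and a constant $\rho$ as follows. The
field $\cF$ is an increasing union of finite Galois extensions $\tF/F$,
called its \emph{layers}, whose normalizations $\pi:\tX\to X$ have these
two properties.
\begin{enumerate}
\item[(A1)] The morphism $\pi$ is \'etale above $W\ssm B$ and tamely
ramified along $B$.
\item[(A2)] A canonical divisor of $\tX$ has degree at most
$\rho[\tF:F]$.
\end{enumerate}

\begin{lemma}
\label{lem:admissible}
If (H3) holds, then the field (\ref{eq:ambientfield}) is admissible.
\end{lemma}
\begin{proof}
At a discrete valuation of semistable reduction the inertia group acts
unipotently on the $\ell$-adic Tate module for each $\ell\ne p$, see
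Expos\'e IX, 3.5 of \cite{SGA7}. So its image in $\Aut A_F[N]$ has order
prime to $p$ if $p\nmid N$, and the ramification is tame. This gives (A1)
with $B=W\ssm U$ for a suitable $W$.

We fix $N_1\ge3$ prime to $p$ and let $X_1$ be the normalization of $X$
in $F_1=F(A_F[N_1])$. By Raynaud's criterion, Expos\'e IX, 4.7 of
\cite{SGA7}, $A_F$ has semistable reduction at all prime divisors of
$X_1$. Let $B_1$ be the sum of the prime divisors of $X_1$ that lie above
$X\ssm U$. As layers we take a cofinal chain of fields $F(A_F[N])$ with
$N_1\mid N$. Then $\tX\to X_1$ is tame in codimension one and unramified
at all prime divisors outside $B_1$. So a canonical divisor of $\tX$ is
bounded above by the pull-back of $K_{X_1}+B_1$. This pull-back has degree
$[\tF:F_1]\deg(K_{X_1}+B_1)$, and (A2) follows.
\end{proof}

From now on $\cF$ is any admissible extension and $\tF$ is a layer of
degree $D$ over $F$. The constants $c_1,c_2,\ldots$ are at least $1$ and
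do not depend on the layer.

By Abhyankar's Lemma, Expos\'e XIII, \S5 of \cite{SGA1}, the cover $\pi$
is \'etale locally on $W$ a disjoint union of covers obtained by
extracting a root, of order prime to $p$, of a local equation of $B$. So
$\pi^{-1}(W)$ is smooth and flat over $W$. As $C$ is transversal to $B$,
the scheme $\pi^{-1}(C)$ is smooth too.

Let $\eta$ be the generic point of $C$. We fix an extension $v$ of
$v_\eta$ to $\Fbar$. Since $\pi$ is \'etale above $\eta$, the restriction
of $v$ to $\tF$ is the order of vanishing at the generic point $\teta$ of
a component $\tC$ of $\pi^{-1}(C)$. Its local degree over $F$ is
\begin{equation*}
  D'=[k(\tC):k(C)]\le D.
\end{equation*}
The union of the fields $k(\tC)$ over all layers is called the
\emph{restriction} of $\cF$ to $C$. For the field
(\ref{eq:ambientfield}) the restriction is the field $\cK$ from the
introduction. Indeed, the normalization of $U$ in $F(A_F[N])$ is a
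component of the finite \'etale $U$-scheme of bases of $\cA[N]$, and each
of its points above $\eta$ has residue field $K(A[N])$.

Let $\cI$ be the ideal sheaf of $\tC$ in $\tX$ and let $Z_m$ be the
closed subscheme defined by $\cI^m$. By flatness,
$\cI^j/\cI^{j+1}$ is the pull-back of $\Sym^j(\cN^\vee)$ to $\tC$. Our
first count shows that $Z_m$ carries few sections, however large $m$ is.

\begin{lemma}
\label{lem:few}
There is $c_1$ with the following property. Let $t\ge1$ and $m\ge1$, and
let $\cM$ be a line bundle on $Z_m$ with $\deg(\cM|_{\tC})\le tD'$. Then
\begin{enumerate}
\item[(i)] $H^0(\tC,\cM|_{\tC}\otimes\cI^j/\cI^{j+1})=0$ for all
$j>c_1t$, and
\item[(ii)] $\dim H^0(Z_m,\cM)\le(2c_1t)^nD'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Fr$ denote the absolute Frobenius and let $\cH$ be a line bundle
of degree $1$ on $C$. An ample vector bundle on a curve is $p$-ample by
Proposition 7.3 of \cite{Hartshorne66}. So there is $e$ such that
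$(\Fr^e)^*\cN\otimes\cH^{-1}$ is globally generated. We set $c_1=p^e$.
Choosing $n-1$ sections that are independent at $\eta$ and dualizing gives
a homomorphism $(\Fr^e)^*\cN^\vee\to(\cH^{-1})^{\oplus(n-1)}$ which is
bijective at $\eta$.

Let $\cE_j=\cM|_{\tC}\otimes\cI^j/\cI^{j+1}$. Its rank $r_j$ is the number
of monomials of degree $j$ in $n-1$ variables. Taking symmetric powers
and pulling back to $\tC$ gives an injection
\begin{equation*}
  (\Fr^e)^*\cE_j\hookrightarrow
  \bigl(\cM^{c_1}|_{\tC}\otimes\pi^*\cH^{-j}\bigr)^{\oplus r_j}.
\end{equation*}
The line bundle on the right has degree at most $(c_1t-j)D'$. Pull-back
by $\Fr^e$ is injective and semilinear on global sections, and $k$ is
perfect. So $\dim H^0(\tC,\cE_j)$ is zero if $j>c_1t$ and is at most
$r_j(c_1tD'+1)$ in any case. This proves (i). The sheaf $\cM$ has a
filtration with quotients $\cE_0,\dots,\cE_{m-1}$, and
$\sum_{j\le c_1t}r_j\le(c_1t+1)^{n-1}$. Part (ii) follows.
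\end{proof}

Our second count produces many sections on $\tX$. Asymptotic
Riemann-Roch is not enough for this, as its error term depends on the
layer. We use instead the Cartier operator and Castelnuovo-Mumford
regularity, following an argument of Keeler \cite{Keeler}.

Let $\omega$ be the canonical sheaf of $\tX$, that is, the direct image of
the sheaf of $n$-forms on the smooth locus. For an integer $a\ge1$ we set
\begin{equation*}
  \cL_a=\omega\otimes\pi^*\cO_X(a+n+1).
\end{equation*}
This sheaf is invertible near $\tC$. Above $W$ we have
$\omega\subset\pi^*\omega_W(B)$ by tameness, with equality away from $B$.
Together with (A2) this gives a constant $c_2$ such that
\begin{equation}
\label{eq:degrees}
  \deg\cL_a\le c_2aD\quad\text{and}\quad
  \deg(\cL_a|_{\tC})\le c_2aD'.
\end{equation}

\begin{lemma}
\label{lem:many}
We have $\dim H^0(\tX,\cL_a)\ge a^nD/n!$ for all $a\ge1$.
\end{lemma}
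\begin{proof}
For $e\ge1$ let $\cG=\pi_*(\Fr^e)_*\omega\otimes\cO_X(n+1)$. If
$1\le i\le n$, then
\begin{equation*}
  H^i(X,\cG(-i))\cong
  H^i\bigl(\tX,\omega\otimes\pi^*\cO_X(p^e(n+1-i))\bigr).
\end{equation*}
As $\pi^*\cO_X(1)$ is ample, Serre's Vanishing Theorem shows that these
groups are zero for $e$ large in terms of the layer. Then $\cG$ is
$0$-regular, and hence globally generated by Lecture 14 of
\cite{Mumford}.

The iterated Cartier operator $(\Fr^e)_*\omega\to\omega$ is surjective on
the smooth locus of $\tX$. So the global sections of
$\pi_*\omega\otimes\cO_X(n+1)$ span its generic fiber, an $F$-vector
space of dimension $D$. We pick $D$ of them that are linearly independent
over $F$ and multiply them by a basis of $H^0(X,\cO_X(a))$. The products
are sections of $\cL_a$ and are linearly independent over $k$. Finally, a
finite linear projection $X\to\IP^n$ shows that
$\dim H^0(X,\cO_X(a))\ge\binom{a+n}{n}\ge a^n/n!$.
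\end{proof}

\section{Approximation by Algebraic Functions}
\label{sec:approx}

We keep the notation of the previous section and fix an integer
\begin{equation}
\label{eq:defL}
  L\ge n!\,(2c_1(c_2+1))^n.
\end{equation}
A non-zero global section $b$ of $\cL_a$ that vanishes to order exactly
$j$ along $\tC$ gives a non-zero section of
$\cL_a|_{\tC}\otimes\cI^j/\cI^{j+1}$. So Lemma \ref{lem:few}(i) and
(\ref{eq:degrees}) imply
\begin{equation}
\label{eq:order}
  v(b)\le c_1c_2a.
\end{equation}

We first check that the single valuation $v$ carries a positive
proportion of the weight in Lemma \ref{lem:liouville}. The inequality
$D\le LD'$ below is a weak Lefschetz theorem of the kind proved by Nori
\cite{Nori} and, by counting sections, by Napier and Ramachandran
\cite{NR}.

\begin{lemma}
\label{lem:oneplace}
We have $D\le LD'$. If $P,Q\in\IP^M(\Fbar)$ are distinct and
$[\tF(P,Q):\tF]\le d$, then
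\begin{equation*}
  \delta_v(P,Q)\le Ld\,(h(P)+h(Q)).
\end{equation*}
\end{lemma}
\begin{proof}
By (\ref{eq:order}), restriction embeds $H^0(\tX,\cL_1)$ in
$H^0(Z_m,\cL_1)$ if $m>c_1c_2$. Lemmas \ref{lem:few}(ii) and
\ref{lem:many} give $D/n!\le(2c_1c_2)^nD'$, which implies the first
claim. The field $\tF(P,Q)$ has degree at most $dD$ over $F$, and the
valuation induced on it by $v$ has local degree at least $D'$. So the
second claim follows from Lemma \ref{lem:liouville}(i).
\end{proof}

Let $\cO_v\subset\Fbar$ be the valuation ring of $v$, and for $r>0$ let
$\mathfrak a_r$ be the ideal of elements of valuation at least $r$. If
$r\le m$, the inclusion $\cO_{\tX,\teta}\subset\cO_v$ induces a morphism
$\mathrm{Spec}(\cO_v/\mathfrak a_r)\to Z_m$. So a morphism
$s:Z_m\to\IP^M$ defines a point with values in $\cO_v/\mathfrak a_r$. We
write $Q\equiv s\bmod\mathfrak a_r$ if this point is the reduction of
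$Q\in\IP^M(\Fbar)=\IP^M(\cO_v)$.

\begin{proposition}
\label{prop:approx}
For all $t\ge1$ and $M\ge1$ there is $c_3$ with the following property.
Let $m>c_3$ and let $s:Z_m\to\IP^M$ be a morphism with
$h_C(s|_{\tC})\le t$. Then there is $Q\in\IP^M(\Fbar)$ such that
\begin{equation*}
  [\tF(Q):\tF]\le L^M,\qquad h(Q)\le c_3,\qquad\text{and}\qquad
  Q\equiv s\bmod\mathfrak a_{(m-c_3)/L}.
\end{equation*}
\end{proposition}
\begin{proof}
We set $a=\lceil Lt\rceil$ and $c_3=Mc_1c_2a$. The morphism $s$ is given
by sections $x_0,\dots,x_M$ of $s^*\cO(1)$. After renumbering we may
assume that $x_0$ does not vanish at $\teta$. The degree of $s^*\cO(1)$ on
$\tC$ is $D'h_C(s|_{\tC})\le tD'$. So the line bundle
$\cM=\cL_a|_{Z_m}\otimes s^*\cO(L)$ has degree at most $(c_2+1)aD'$ on
$\tC$.

We fix $i\in\{1,\dots,M\}$ and consider the linear map
\begin{equation*}
  H^0(\tX,\cL_a)^{L+1}\to H^0(Z_m,\cM),\qquad
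  (b_0,\dots,b_L)\mapsto\sum_{l=0}^Lb_lx_i^lx_0^{L-l}.
\end{equation*}
Its source has dimension at least $(L+1)a^nD/n!$ by Lemma
\ref{lem:many}. Its target has dimension at most
$(2c_1(c_2+1)a)^nD'\le La^nD/n!$ by Lemma \ref{lem:few}(ii) and
(\ref{eq:defL}). So the kernel contains some $(b_0,\dots,b_L)\ne0$.

We trivialize $\cL_a$ at $\teta$ and regard the $b_l$ as elements of
$\cO_{\tX,\teta}$. Let $S_i\in\cO_{\tX,\teta}$ be a lift of $x_i/x_0$.
Then $v(\sum_lb_lS_i^l)\ge m$. Let $G\in\tF[T]$ be the polynomial
$\sum_lb_lT^l$ divided by a coefficient of least valuation. From
(\ref{eq:order}), (\ref{eq:degrees}), and property (d) of the height we
get
\begin{equation*}
  v(G(S_i))\ge m-c_3>0\quad\text{and}\quad h(G)\le c_2a.
\end{equation*}
The coefficients of $G$ lie in $\cO_v$ and one of them is $1$. So $G$ is
not constant, and it is a unit of $\cO_v$ times a product of at most $L$
factors $\beta T-\alpha$ with $\min\{v(\alpha),v(\beta)\}=0$. For one of
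these factors we have $v(\beta S_i-\alpha)\ge(m-c_3)/L>0$. Then $\beta$ is
a unit, for otherwise $\alpha$ and $\beta S_i-\alpha$ would be units.
Thus the root $Q_i=\alpha/\beta$ of $G$ satisfies
\begin{equation*}
  v(Q_i-S_i)\ge(m-c_3)/L,\qquad[\tF(Q_i):\tF]\le L,\qquad
  h(Q_i)\le c_2a,
\end{equation*}
the last inequality by (c). By (b) the point $Q=(1:Q_1:\cdots:Q_M)$ has
the required properties.
\end{proof}

\section{Descending Along Frobenius}
\label{sec:descent}

The height bound in Proposition \ref{prop:approx} is a constant, even if
$s$ has very small height on $\tC$. We regain smallness by applying the
proposition to many iterates of one point.

\begin{proposition}
\label{prop:transfer}
Suppose $n\ge2$ and $C$ is a smooth projective curve in the smooth locus
of $X$ with ample normal bundle. Let $\cF/F$ be admissible with
restriction $\cK$, and let $\cV$ be a system over a neighborhood of $C$.
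There are $c\ge1$ and $d\ge1$ with the following property. If
$P\in\cV(\cK)$ and $0<\hat h_C(P)\le1/c$, then there is $Q\in\cV(\Fbar)$
with
\begin{equation*}
  [\cF(Q):\cF]\le d\quad\text{and}\quad 0<\hat h(Q)\le c\,\hat h_C(P).
\end{equation*}
\end{proposition}
\begin{proof}
We shrink $W$ so that $\cV\subset\IP^M_W$, and begin by fixing the
constants. Let $d=L^M$ and let $c_3$ be given by Proposition
\ref{prop:approx} for $t=c_0+1$. We fix finitely many homogeneous
polynomials $R$ with coefficients in $\cO_{X,\eta}$ that define $\cV$ over
this ring. By (b) there is $c_4$ such that $h(R(y_0,\dots,y_M))\le c_4$
for each $R$ whenever all $y_i$ have height at most $c_3$. We write
$r_j=(p^j-c_3)/L$ and fix $j_0\ge0$ with
\begin{equation}
\label{eq:j0}
  r_{j_0}>Ldc_4\quad\text{and}\quad
  r_{j_0}>Ld^2(\lambda+1)(c_3+c_0).
\end{equation}
Finally, we set $c=\lambda^{j_0+1}(c_3+c_0)$.

Now let $P$ be as in the statement and choose a layer such that $P$ is
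defined over $k(\tC)$. Since $\cV$ is proper over $W$, we may regard $P$
as a $W$-morphism $\tC\to\cV$. Let $J$ be the greatest integer with
$\lambda^J\hat h_C(P)\le1$. Then $J\ge j_0$.

We claim that $\Phi^jP$ extends canonically to a $W$-morphism
\begin{equation*}
  s_j:Z_{p^j}\to\cV.
\end{equation*}
The construction is the one from Drinfeld's proof of the Serre-Tate
Theorem \cite{Katz}. As $\cV$ is smooth over $W$, we can lift $P$ to each
affine open subscheme of $Z_{p^j}$. Two lifts agree modulo $\cI$. By Lemma
\ref{lem:contract} their compositions with $\Phi^j$ agree modulo
$\cI^{p^j}$. So these compositions do not depend on the lifts, and they
glue to a morphism $s_j$. For the same reason
\begin{equation}
\label{eq:compatible}
  s_{j+1}|_{Z_{p^j}}=\Phi\circ s_j.
\end{equation}

If $j_0\le j\le J$, then $p^j>c_3$ and $h_C(\Phi^jP)\le1+c_0$ by
(\ref{eq:tate}). So Proposition \ref{prop:approx} provides points
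$Q_j\in\IP^M(\Fbar)$ with
\begin{equation}
\label{eq:Qj}
  [\tF(Q_j):\tF]\le d,\qquad h(Q_j)\le c_3,\qquad
  Q_j\equiv s_j\bmod\mathfrak a_{r_j}.
\end{equation}

Let us verify that $Q_j$ lies on $\cV$. We choose coordinates $y_i$ for
$Q_j$ that lie in $\cO_v$ and include $1$. They have height at most
$c_3$. Let $R$ be one of the defining polynomials and
$y=R(y_0,\dots,y_M)$. Then $v(y)\ge r_j$, because $s_j$ maps to $\cV$. If
$y\ne0$, then Lemma \ref{lem:oneplace} applied to $(1:y)$ and $(1:0)$
gives $v(y)\le Ldc_4$. This contradicts (\ref{eq:j0}). Hence
$Q_j\in\cV(\cO_v)$.

Next say $j_0\le j<J$. By (\ref{eq:compatible}) and (\ref{eq:Qj}), both
$\Phi Q_j$ and $Q_{j+1}$ are congruent to $s_{j+1}$ modulo
$\mathfrak a_{r_j}$. So $\delta_v(\Phi Q_j,Q_{j+1})\ge r_j$. These two
points are defined over an extension of $\tF$ of degree at most $d^2$.
By (\ref{eq:tate}) we have
\begin{equation*}
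  h(\Phi Q_j)+h(Q_{j+1})\le\lambda(c_3+c_0)+c_0+c_3
  =(\lambda+1)(c_3+c_0).
\end{equation*}
Lemma \ref{lem:oneplace} and (\ref{eq:j0}) leave only the possibility
$Q_{j+1}=\Phi Q_j$.

We take $Q=Q_{j_0}$. Then $Q_J=\Phi^{J-j_0}Q$. As
$\lambda^{J+1}\hat h_C(P)>1$, we find
\begin{equation*}
  \hat h(Q)=\lambda^{j_0-J}\hat h(Q_J)\le\lambda^{j_0-J}(c_3+c_0)
  \le c\,\hat h_C(P).
\end{equation*}
The reduction of $Q$ at $v$ is $\Phi^{j_0}P$. This point has an infinite
orbit under $\Phi$, since $\hat h_C(P)>0$. So $Q$ has an infinite orbit
too, and $\hat h(Q)>0$ by Section \ref{sec:canonical}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weil} and \ref{thm:nt}]
Let $\cF$ be the field (\ref{eq:ambientfield}). For Theorem
\ref{thm:weil} we take the system (S1), which is defined over the whole
smooth locus of $X$. For Theorem \ref{thm:nt} we take $\cV=\cA$, which is
defined over the neighborhood $U$ of $C$. The choice of embedding is
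harmless, as the N\'eron-Tate heights attached to two symmetric ample
line bundles bound each other up to a constant factor.

In both cases we must show that the positive values of $\hat h_C$ on
$\cV(\cK)$ are bounded away from zero. If $n=1$, then $C=X$ and this is
Proposition \ref{prop:ambient}. Say $n\ge2$. By Lemma
\ref{lem:admissible} the field $\cF$ is admissible, and its restriction
to $C$ is $\cK$. Let $c$ and $d$ be as in Proposition
\ref{prop:transfer}, and let $\epsilon$ be given by Proposition
\ref{prop:ambient} for this $d$. If $P\in\cV(\cK)$ and $\hat h_C(P)>0$,
the two propositions together imply
$\hat h_C(P)\ge\min\{1,\epsilon\}/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
We may assume $n\ge2$. The union $\cF$ of the function fields in the
tower is admissible with $W=X$ and $B$ empty, because the canonical
divisor of an \'etale cover is a pull-back. Let $\epsilon>0$ be a lower
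bound for the height on $\cF\ssm k$. We apply Proposition
\ref{prop:transfer} to the system (S1). If $f$ lies in the restriction of
$\cF$ and $0<h_C(f)\le1/c$, we get $Q\in\Fbar\ssm k$ of degree at most $d$
over $\cF$ with $h(Q)\le c\,h_C(f)$. The minimal polynomial of $Q$ over
$\cF$ has a non-constant coefficient. By (b) and (c) this coefficient has
height at most $d\,h(Q)$. Therefore $h_C(f)\ge\epsilon/(cd)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
Let $K''=K'\cap\cK$. Since $\cK/K$ is Galois, the index in question is
$[K'':K]$. We choose $f\in K'\ssm k$ of degree $\gon(K')$. As in the
previous proof, the minimal polynomial of $f$ over $K''$ has a
non-constant coefficient of height at most
\begin{equation*}
  [K':K'']\,h_C(f)=\frac{\gon(K')}{[K'':K]}.
\end{equation*}
This coefficient lies in $\cK$, so Theorem \ref{thm:weil} bounds the
right-hand side from below by a positive constant.
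\end{proof}

\end{document}
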